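# Randomly Recorded Covariates Identify Average Treatment Effects under Unobserved Confounding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sensitivity analyses often judge unobserved confounding by the confounding due to recorded covariates. The usual justification, due to Altonji, Elder and Taber, is that the recorded covariates are a random subset of a large set of confounders. Existing results based on this hypothesis also restrict the treatment mechanism and the dependence among the covariates, and it has remained unknown whether the causal effect can be recovered without these restrictions. We prove that it can. Suppose that each confounder is recorded with a known probability, and that the outcome regression is an unknown Lipschitz function of finitely many additive indices. We construct a functional of the observed-data distribution that converges to the average treatment effect as the largest contribution of a single covariate tends to zero. The convergence is uniform over arbitrary dependence among the covariates and arbitrary treatment mechanisms with overlap. The functional extrapolates benchmarks computed on random subsets of the recorded covariates, and its error is controlled by a product formula for omitted variable bias. We also find the exact minimax rate for additive regressions with weakly dependent covariates, and show that recovery can fail without the index structure.

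## 1 Introduction

Covariate adjustment recovers a causal effect when all confounders have been recorded. Since this is seldom certain, investigators use sensitivity analysis to determine how much unobserved confounding would overturn their findings (Rosenbaum and Rubin, 1983; Imbens, 2003). They must then decide whether that amount is plausible. This is usually done by *benchmarking*, in which some recorded covariates are dropped and the resulting confounding is measured (Cinelli and Hazlett, 2020; McClean et al., 2024).

Hu and Westling (2025) developed this approach nonparametrically for survival outcomes. Following Chernozhukov et al. (2026), they write the confounding bias as the covariance of two errors, one in the outcome regression and one in the inverse probability weights. They compare the sizes of these errors with averages over subsets of the recorded covariates. Related bounds now exist for instrumental variables (Yen, 2026) and difference-in-differences (Wang et al., 2026). In all of this work, the strength of the unobserved confounders is supplied by the analyst.

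Altonji et al. (2005) gave a reason to expect recorded covariates to be informative about unrecorded ones. They supposed that many covariates determine the outcome, that none dominates, and that the recorded ones are chosen at random. Their analysis also requires linear indices for both treatment and outcome, and a further condition linking recorded and unrecorded covariates. Oster (2019) takes the omitted index to be orthogonal to the controls. Altonji et al. (2019) allow correlated covariates by means of a factor model. Diegert et al. (2026a) explain why orthogonality is hard to defend. Diegert et al. (2026b) show, for linear regression, that the most popular sensitivity parameter need not approach its nominal value under random selection of covariates. This literature leaves a basic question unanswered: *does random selection of covariates determine the causal effect when the dependence among covariates and the treatment mechanism are unrestricted?*

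In this article, we show that it does. Our result has the following features: (1) the covariates may be arbitrarily dependent, and even collinear; (2) the propensity score is restricted only by overlap; (3) the outcome regression may have an unknown link, nonlinear components and heterogeneous treatment effects; and (4) the recording probability may be any fixed positive number. We know of no earlier result that recovers the effect under either (1) or (2).

We extend both ingredients of Hu and Westling (2025). We generalize their bias formula to regularized adjustment. Because the bias is a product, it is enough to make the outcome factor small, so no model for treatment is needed. We then prove that regularized subset benchmarks can be extrapolated to the full set of covariates, with an error that does not depend on the number or joint distribution of the covariates.

Several other ideas have precedents. Loh and Vansteelandt (2021) proposed extrapolating effect estimates along a sequence of adjustment sets. Extrapolation in a sampling or noise level goes back to Good and Toulmin (1956) and Cook and Stefanski (1994). Kong and Valiant (2018) used polynomials in a covariance matrix to estimate explained variance from few units. Our proofs also use the augmented-space representation of a random operator (Mookerjee, 1973), the product device of McLeish (1974), and the pigeonhole argument over scales familiar from regularity lemmas.

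Section 2 gives the model and the bias formula. Section 3 defines the estimator and establishes consistency and rates. Section 4 examines the assumptions. All proofs are in the Supplementary Material.

## 2 Covariate sampling framework

### 2.1 Notation and statistical setting

Let $A\in\{0,1\}$ be a treatment, $Y$ a real outcome, and $Y(0),Y(1)$ the potential outcomes. Let $W=(W_1,\dots,W_K)$ be covariates with values in arbitrary measurable spaces, and let $P_c$ be the distribution of the full data. Only the covariates in a set $S\subseteq[K]:=\{1,\dots,K\}$ are recorded.

Our subject is identification, so we treat the distribution $P$ of $(Y,A,W_S)$ as known. An *estimator* is a possibly randomized function of $(S,P)$. We write $E$ for expectation over units, and $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(P_c)$. We write $\mathbb E$ for expectation over $S$ and any further randomization, with $P_c$ fixed.

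### 2.2 Causal effect of interest and identification conditions

Our target is $\theta_c:=E[Y(1)-Y(0)]$. Define
$$g(A,W):=E[Y\mid A,W],\qquad \pi(W):=P_c(A=1\mid W),\qquad \alpha:=\frac{A}{\pi(W)}-\frac{1-A}{1-\pi(W)}.$$
We fix $B<\infty$, an integer $d\ge1$ and $p\in(0,1)$, and impose the following conditions.

- **(A1)** $Y=Y(A)$, $Y(a)\perp\!\!\!\perp A\mid W$ for each $a$, and $0<\pi(W)<1$ (the full set of covariates suffices for adjustment).
- **(A2)** $E\alpha^2\le B$ and $EY^4\le B$ (overlap and moments).
- **(A3)** $g(a,w)=F\big(a,\sum_j b_j(a,w_j)\big)$, where each $b_j$ takes values in $\mathbb R^d$, each $F(a,\cdot)$ is 1-Lipschitz, and $E\sum_j|b_j|^2\le B$ (index structure).
- **(A4)** $E\max_j|b_j|^2\le\eta$ (no covariate dominates the outcome).
- **(A5)** Each $j$ belongs to $S$ independently with the known probability $p$ (random recording).

The functions $F$ and $b_j$ are unknown. Let $\mathcal M(\eta)$ contain all distributions satisfying (A1)–(A4), for all finite $K$. The minimax risk of a model $\mathcal M$ under (A5) is
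$$\mathcal R(\mathcal M):=\inf_{\hat\theta}\sup_{P_c\in\mathcal M}\mathbb E|\hat\theta-\theta_c|.$$
As in Altonji et al. (2005), identification is meant in the limit of many small covariates. We call the effect identified if $\mathcal R(\mathcal M(\eta))\to0$ as $\eta\to0$.

For every $h\in L^2(A,W)$,
$$\langle\alpha,h\rangle=E[h(1,W)-h(0,W)].\tag{1}$$
Hence $\theta_c=\langle\alpha,g\rangle=\langle\alpha,Y\rangle$. Although $\alpha$ is unknown, (1) shows that $P$ determines $\langle\alpha,h\rangle$ whenever $h$ depends only on $(A,W_S)$.

### 2.3 Bias under regularized adjustment

Call a self-adjoint operator $M$ on $L^2(P_c)$ a *residual operator* if $0\preceq M\preceq I$ and $Mf=f$ for all $f\perp L^2(A,W)$. The corresponding adjusted effect is $\theta_M:=\langle\alpha,(I-M)Y\rangle$.

**Proposition 1.** *Under (A1)–(A2), every residual operator satisfies $\theta_c-\theta_M=\langle\alpha,Mg\rangle$. Therefore,*
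$$(\theta_c-\theta_M)^2\le\langle\alpha,M\alpha\rangle\,\langle g,Mg\rangle\le B\langle g,Mg\rangle.$$

When $M=I-E[\,\cdot\mid A,W_S]$, $\theta_M$ is the usual covariate-adjusted effect, and Proposition 1 is the formula of Chernozhukov et al. (2026) and Hu and Westling (2025). For that operator, $\langle g,Mg\rangle$ need not be small. We will find another operator for which it is small and for which $\theta_M$ can still be estimated, even though the operator involves the unrecorded covariates.

### 2.4 Interpretation of the conditions

The leading example is $b_j=\gamma_jW_j/\sqrt K$, with bounded coefficients and covariates having bounded fourth moments. Then $E\max_jb_j^2\le(\sum_jEb_j^4)^{1/2}=O(K^{-1/2})$, whatever the dependence among the $W_j$. In this regime, the bias of ordinary adjustment need not vanish as $K$ grows.

Condition (A3) covers linear, additive, probit, logistic and multiple-index regressions. It also covers survival past a fixed time under a proportional hazards model, because $u\mapsto\exp(-ce^u)$ is 1-Lipschitz for every $c\ge0$. Conditions (A3) and (A4) concern only the outcome regression. Treatment may depend strongly on one covariate, or on an interaction of all of them.

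## 3 Estimation

### 3.1 Regularized benchmarks

Place each recorded covariate in an *anchor set* $S_0$ independently with probability $1/2$. Give every $j\in[K]$ an independent uniform label in $\{1,\dots,r\}$. The *block* $J_\ell$ consists of the indices outside $S_0$ with label $\ell$. Let $\mathcal T$ be the family of subsets of $[K]\setminus S_0$ with at most one element in each block.

For $R\subseteq[K]\setminus S_0$, let $\mathcal C(R)$ be the space of families $h=(h_T)_{T\in\mathcal T}$ such that $h_T\in L^2(A,W_{S_0},W_T)$, and $h_T=0$ unless $T\subseteq R$. Define
$$\partial_Uh:=\sum_{T\supseteq U}h_T,\qquad I_j(h):=\sum_{U\ni j}\|\partial_Uh\|^2.$$
Thus $\partial_\emptyset h$ is a fitted regression, and $I_j(h)$ measures its reliance on covariate $j$. Note that $\partial_Uh=0$ for $U\notin\mathcal T$.

For $\lambda\in(0,\infty)^r$, let $\lambda^U$ be the product of $\lambda_\ell$ over the blocks that $U$ meets. For $f\in L^2(P_c)$, weights $w_j\ge0$ and $\xi>0$, put
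$$Q^w(h;f,\lambda):=\|f-\partial_\emptyset h\|^2+\sum_{U\ne\emptyset}\lambda^U\Big(1+\sum_{j\in U}w_j\Big)\|\partial_Uh\|^2,$$
$$V(R;f,\lambda,\xi):=\min_{h\in\mathcal C(R)}\Big\{Q^0(h;f,\lambda)+\xi\sum_jI_j(h)^2\Big\}.$$
The map $h\mapsto(\partial_Uh)_U$ has a bounded inverse by Möbius inversion. Both objectives are therefore strongly convex, and their minima are attained.

The quartic penalty prevents the fit from relying on a few covariates. Condition (A4) alone does not prevent this, because a covariate with $b_j=0$ can be a copy of the entire index.

For $R\subseteq S\setminus S_0$ and $f=\alpha\pm Y$, equation (1) shows that $\|f\|^2-V(R;f,\lambda,\xi)$ can be computed from $P$. Given $\rho\in(0,p/2]^r$, form $R$ by keeping each $j\in S\cap J_\ell$ independently with probability $\rho_\ell(2-p)/p$. Our benchmark is
$$\beta(f,\rho,\lambda,\xi):=\mathbb E\big[\|f\|^2-V(R;f,\lambda,\xi)\,\big|\,S,S_0,\text{labels}\big].$$
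It is a regularized counterpart of the average leave-$d$-out benchmark of Hu and Westling (2025). Given only $S_0$ and the labels, $R$ contains each $j\in J_\ell$ independently with probability $\rho_\ell$. We write $R_\rho$ for a set with this distribution.

### 3.2 Extrapolation

The benchmarks involve inclusion probabilities of at most $p/2$, while full adjustment corresponds to probability one. The next result connects the two. Its bound does not involve the norm of $\sum_jG_j$, and this is what permits arbitrary dependence.

**Proposition 2.** *Let $G_1,\dots,G_K$ be self-adjoint operators on a Hilbert space with $0\preceq G_j\preceq I$. Let $R$ contain each index independently with probability $\rho$, and put $\Lambda_R:=\sum_{j\in R}G_j$. For every $\tau\ge0$ there are operators $\Psi_m(\tau)$, free of $\rho$, such that*
$$\mathbb E\cos\big(\tau\sqrt{\Lambda_R/\rho}\,\big)=\sum_{m\ge0}(1/\rho-1)^m\,\Psi_m(\tau)\quad\text{for all }\rho\in(0,1],\qquad\|\Psi_m(\tau)\|\le\frac{\tau^{2m}}{m!}.$$

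With $S_0$ and the labels fixed, define
$$\Phi^w(f,\rho,\lambda):=\mathbb E\min_{h\in\mathcal C(R_\rho)}Q^w(h;f,\lambda),\qquad\rho\in(0,1]^r.$$

**Proposition 3.** *For every $\lambda_0>0$ and $\epsilon>0$ there is a finite list of triples $(c_m,\rho_m,\lambda_m)\in\mathbb R\times(0,p/2]^r\times(0,\infty)^r$, depending only on $(p,r,\lambda_0,\epsilon)$, such that*
$$\Big|\Phi^w(f,\mathbf 1,\lambda_0\mathbf 1)-\sum_mc_m\Phi^w(f,\rho_m,\lambda_m)\Big|\le\epsilon\|f\|^2$$
*for all $K$, $P_c$, $S_0$, labels, $w$ and $f$.*

Given such a list, an integer $n$ and a constant $\Gamma\ge2$, our estimator is
$$\hat\theta:=\frac1{4n}\sum_{s=1}^n\sum_mc_m\big\{\beta(\alpha+Y,\rho_m,\lambda_m,\Gamma^s)-\beta(\alpha-Y,\rho_m,\lambda_m,\Gamma^s)\big\}.\tag{2}$$

### 3.3 Consistency

**Theorem 1 (Identification).** *For every $\varepsilon>0$ there are $\eta_0>0$ and tuning constants in (2), depending only on $(\varepsilon,p,B,d)$, such that*
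$$\sup_{P_c\in\mathcal M(\eta_0)}\mathbb E|\hat\theta-\theta_c|\le\varepsilon.$$
*Consequently, $\mathcal R(\mathcal M(\eta))\to0$ as $\eta\to0$.*

Theorem 1 answers the question of Section 1. The estimator does not use $K$, the link $F$, or any model for the covariates or the treatment. By Markov's inequality, $\hat\theta\pm\varepsilon/\gamma$ covers $\theta_c$ with probability at least $1-\gamma$ over the recording and the randomization. Averaging over $S_0$ and the labels gives a nonrandomized estimator with no larger risk.

### 3.4 Rates of convergence

Theorem 1 is qualitative. We now give the exact rate in the classical setting of additive regressions and weakly dependent covariates. Let $\mathcal H_j:=\{h\in L^2(A,W_j):E[h\mid A]=0\}$, with orthogonal projection $\Pi_j$. Then $r_{ij}:=\|\Pi_i\Pi_j\|$ is the larger of the two within-arm maximal correlations of $W_i$ and $W_j$. Consider the following conditions.

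- **(B1)** Conditions (A3)–(A4) hold with $g=g_0(A)+\sum_jb_j$ and $b_j\in\mathcal H_j$.
- **(B2)** $\max_i\sum_jr_{ij}\le L$.
- **(B3)** For some fixed $\nu>0$, $\|\sum_jh_j\|^2\ge\nu\sum_j\|h_j\|^2$ whenever $h_j\in\mathcal H_j$.

Let $\mathcal M_L(\eta)\subset\mathcal M(\eta)$ be the submodel satisfying (B1)–(B2).

**Theorem 2 (Minimax rate).** *Let $B\ge11$ and $L\ge3$. There are constants $c,C>0$ such that, for all small $\eta$,*
$$\frac{c}{\log(1/\eta)}\le\mathcal R(\mathcal M_L(\eta))\le\frac{C}{\log(1/\eta)}.$$
*If (B3) is also imposed, the minimax risk is at most $C\eta^{c}$, with constants that may depend on $\nu$.*

The lower bound also applies to $\mathcal M(\eta)$. Its proof uses only linear outcome regressions, constant effects and logistic propensity scores. The slow rate arises from nearly collinear covariates, which (B3) excludes.

## 4 Sensitivity to the assumptions

One might hope that (A3)–(A4) could be replaced by the bare requirement that every covariate has a small effect on the outcome. The next result shows that they cannot.

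**Proposition 4.** *Let $\mathcal N_K$ be the model with $K$ covariates in which (A1) holds, $Y$ is binary, $1/4\le\pi\le3/4$, and changing any one covariate changes $g$ by at most $1/\{(1-p)K\}$. Then $\liminf_{K\to\infty}\mathcal R(\mathcal N_K)\ge1/8$.*

Condition (A4) cannot be removed either, since a single dominant confounder is missed with probability $1-p$.

Condition (A5) can be relaxed to unequal known probabilities bounded below by $p$, by randomly discarding recorded covariates. If $p$ is known only to lie in a finite set, one can report the range of $\hat\theta$ over that set. In the limit this range contains $\theta_c$, so $p$ serves as the sensitivity parameter.

## 5 Conclusion

We have shown that random recording of many small confounders identifies the average treatment effect in index models, without restrictions on their dependence or a model for treatment. The exact rate in the full model $\mathcal M(\eta)$ remains open: we prove that the risk tends to zero, and that it does so no faster than $1/\log(1/\eta)$. We have also not studied the number of units needed to approximate (2). Finally, (A5) is a substantive assumption, and it fails when investigators deliberately record the strongest confounders.

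# Supplementary Material

## A Proofs

For a random set with independent indicators $z_j\sim\mathrm{Bernoulli}(\rho_j)$, write $\chi_j:=(z_j-\rho_j)/\sqrt{\rho_j(1-\rho_j)}$. The products $\chi_X:=\prod_{j\in X}\chi_j$ form an orthonormal basis. We use two standard inequalities.

*Efron–Stein.* For a real function $V$ of the random set $R$,
$$\mathrm{Var}\,V(R)\le\mathbb E\sum_{j\in R}\{V(R\setminus j)-V(R)\}^2.$$

*Hypercontractivity* (O'Donnell, 2014, Theorem 10.21). If all $\rho_j\in[\rho_*,1-\rho_*]$ and $y$ is a real polynomial of degree at most $k$ in $z$, then
$$\mathbb Ey^4\le(9/\rho_*)^k(\mathbb Ey^2)^2.$$
By Minkowski's inequality applied to coordinates, the same bound holds for the norm of a Hilbert-valued polynomial.

**Proof of Proposition 1.** Since $Y-g\perp L^2(A,W)$, we have $M(Y-g)=Y-g$ and $\langle\alpha,Y-g\rangle=0$. Hence $\theta_c-\theta_M=\langle\alpha,MY\rangle=\langle\alpha,Mg\rangle$. The bounds follow from the Cauchy–Schwarz inequality and $M\preceq I$. ∎

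**Proof of Proposition 2.** Complexify the Hilbert space $\mathcal E$. Let $\mathcal Y$ and $\mathcal X$ be the $\ell^2$ spaces of $\mathcal E$-valued arrays $(y_X)_{X\subseteq[K]}$ and $(x_{j,X})_{j\notin X}$. We call $|X|$ the degree of a component. Define $D_0,D_1:\mathcal X\to\mathcal Y$ by
$$(D_0x)_X=\sum_{j\notin X}G_j^{1/2}x_{j,X},\qquad(D_1x)_X=\sum_{j\in X}G_j^{1/2}x_{j,X\setminus j}.$$
Neither operator depends on $\rho$. The first preserves degree. The second raises it by one and, by the Cauchy–Schwarz inequality, has norm at most $\sqrt{n+1}$ on degree $n$.

Let $\rho<1$ and $t=1/\rho-1$, so that $z_j/\rho=1+\sqrt t\,\chi_j$. Identify $y$ with the function $\sum_Xy_X\chi_X(z)$. Similarly, identify $x$ with functions $x_j(z)$, where $x_j$ does not depend on $z_j$. Then $D:=D_0+\sqrt tD_1$ satisfies
$$(Dx)(z)=\sum_j\frac{z_j}\rho G_j^{1/2}x_j(z),\qquad(D^*y)_j(z)=G_j^{1/2}\,y(z)\big|_{z_j=1}.$$
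Thus $DD^*$ is multiplication by $\Lambda_R/\rho$.

On $\mathcal Y\oplus\mathcal X$, define the self-adjoint operators $H_a(y,x):=(D_ax,D_a^*y)$ for $a=0,1$. The $\mathcal Y$-block of $\exp\{\mathrm i\tau(H_0+\sqrt tH_1)\}$ is $\cos(\tau\sqrt{DD^*})$. Its compression to the component $y_\emptyset$ is therefore $\mathbb E\cos(\tau\sqrt{\Lambda_R/\rho})$. This also holds at $t=0$, because $D_0D_0^*$ acts on $y_\emptyset$ as $\Lambda_{[K]}$.

All operators are bounded, so iterating Duhamel's formula gives the convergent series
$$e^{\mathrm i\tau(H_0+\sqrt tH_1)}=\sum_{n\ge0}(\mathrm i\sqrt t)^n\int_{0<\tau_1<\dots<\tau_n<\tau}e^{\mathrm i(\tau-\tau_n)H_0}H_1\cdots H_1e^{\mathrm i\tau_1H_0}\,d\tau_1\cdots d\tau_n.$$
The exponentials on the right are unitary and preserve degree. The operator $H_1$ changes degree by exactly one, and has norm at most $\sqrt{n+1}$ on vectors of degree at most $n$. On vectors of degree zero, the $n$th integral therefore has norm at most $\sqrt{n!}\,\tau^n/n!$. Its compression to degree zero vanishes for odd $n$. For $n=2m$, the bound is $\tau^{2m}/\sqrt{(2m)!}\le\tau^{2m}/m!$. ∎

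**Proof of Proposition 3.** Put $q=p/2$.

*Step 1: operators.* In the setting of Proposition 2, we first find a finite list of scalars $(c_m,\rho_m,\lambda_m)$ with $\rho_m\le q$, independent of the $G_j$, such that
$$\Big\|\lambda_0(\lambda_0+\Lambda_{[K]})^{-1}-\sum_mc_m\,\mathbb E\,\lambda_m(\lambda_m+\Lambda_{R_{\rho_m}})^{-1}\Big\|\le\epsilon.\tag{3}$$
Define
$$\psi(x):=\int_0^{\tau_0}\sqrt{\lambda_0}\,e^{-\sqrt{\lambda_0}\tau}\cos(\tau\sqrt x)\,d\tau.$$
The integral over $(0,\infty)$ equals $\lambda_0/(\lambda_0+x)$. We can therefore choose $\tau_0$ so that $|\psi(x)-\lambda_0/(\lambda_0+x)|\le\epsilon/3$ for all $x\ge0$.

By Proposition 2, the function $t\mapsto\mathbb E\psi(\Lambda_R/\rho)$, with $t=1/\rho-1$, has $n$th derivative of norm at most $\tau_0^{2n}e^{\tau_0^2t}$. Interpolate it at $n$ distinct nodes in $[1/q-1,1/q]$, and evaluate the interpolant at $t=0$. The Lagrange remainder formula, applied to its quadratic forms, bounds the error by
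$$(\tau_0^2/q)^n\,e^{\tau_0^2/q}/n!.$$
This is at most $\epsilon/3$ for large $n$. The nodes correspond to values $\rho\le q$.

For each node, $x\mapsto\psi(x/\rho)$ belongs to $C_0[0,\infty)$ by the Riemann–Lebesgue lemma. The closed span of the functions $\lambda/(\lambda+x)$, $\lambda>0$, is an algebra by partial fractions. It separates points and vanishes nowhere, so it equals $C_0[0,\infty)$ by the Stone–Weierstrass theorem. Approximating each $\psi(\cdot/\rho)$ uniformly and closely enough by an element of the span gives (3).

*Step 2: one block.* Fix a block $J_\ell$, the part of $R$ outside it, and the other coordinates of $\lambda$. Let $U$ range over the sets in $\mathcal T$ that miss $J_\ell$, and write $w_U=\sum_{i\in U}w_i$. Let $\mathcal E$ be the space of arrays $(y_U)$ with entries in $L^2(P_c)$ and squared norm $\sum_U\lambda^U(1+w_U)\|y_U\|^2$. Embed $f$ as the component $U=\emptyset$.

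The components $h_T$ with $T\cap J_\ell=\emptyset$ contribute to $(\partial_Uh)_U$ an arbitrary element of a closed subspace $\mathcal E_0$. For $j\in R\cap J_\ell$, the components $h^{[j]}:=(h_T)_{T\ni j}$ contribute $E_jh^{[j]}:=(\partial_{U\cup j}h)_U$. Give these components the Hilbert norm
$$|h^{[j]}|_j^2:=\sum_U\lambda^U(1+w_U+w_j)\|\partial_{U\cup j}h\|^2.$$
Then $E_j$ is a contraction, and
$$Q^w=\Big\|f-e_0-\sum_{j\in R\cap J_\ell}E_jh^{[j]}\Big\|_{\mathcal E}^2+\lambda_\ell\sum_{j\in R\cap J_\ell}|h^{[j]}|_j^2,\qquad e_0\in\mathcal E_0.$$
Let $\Pi$ be the projection onto $\mathcal E_0^\perp$, and let $G_j=\Pi E_jE_j^*\Pi$. The ridge regression formula gives
$$\min Q^w=\big\langle\Pi f,\lambda_\ell(\lambda_\ell+\Lambda_{R\cap J_\ell})^{-1}\Pi f\big\rangle_{\mathcal E}.$$
Here $0\preceq G_j\preceq I$, and $G_j$ depends on neither $\lambda_\ell$ nor $R\cap J_\ell$. Hence (3) expresses $\Phi^w$ at $(\rho_\ell,\lambda_\ell)=(1,\lambda_0)$ as a fixed linear combination of values with $\rho_\ell\le q$. The error is at most the tolerance in (3) times $\|f\|^2$, uniformly in the other coordinates.

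*Step 3: all blocks.* Apply Step 2 for $\ell=1,\dots,r$ in turn. At each stage use the tolerance $\epsilon/\{r(1+\Sigma)\}$, where $\Sigma$ is the sum of the absolute coefficients obtained so far. ∎

The next lemma shows that the quartic problem concentrates. It also shows that, on average over the scales $\Gamma^s$, the quartic penalty acts like a quadratic penalty with weights that do not depend on $R$.

**Lemma 1.** *Fix $S_0$, the labels, and a finite set $\mathcal K$ of triples $\kappa=(f,\rho,\lambda)$ with $\|f\|\le C_0$ and $\rho\in(0,1/2]^r$. For every $\epsilon>0$ there are constants $n,\Gamma,C_1$ and nonnegative weight vectors $w^{(1)},\dots,w^{(n)}$ such that $\sum_jw_j^{(s)}\le C_1$ and*
$$\mathbb E\Big|\frac1n\sum_{s=1}^n\big\{V(R_\rho;f,\lambda,\Gamma^s)-\Phi^{w^{(s)}}(f,\rho,\lambda)\big\}\Big|\le\epsilon\quad\text{for all }\kappa\in\mathcal K.$$
*The constants depend only on $\epsilon$, $r$, $C_0$, $|\mathcal K|$ and the pairs $(\rho,\lambda)$.*

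**Proof.** Constants $C$ depend only on the listed quantities other than $\epsilon$. Fix $\kappa$ and $\xi\ge1$, and put $\overline V(\xi):=\mathbb EV(R_\rho;f,\lambda,\xi)$. A *rule* is a map $R\mapsto h(R)\in\mathcal C(R)$. Define
$$\underline V(\xi):=\min_{\text{rules}}\Big\{\mathbb EQ^0(h)+\xi\sum_j\big(\mathbb EI_j(h)\big)^2\Big\}.$$
Both functions are nondecreasing with values in $[0,C_0^2]$. Jensen's inequality gives $\underline V\le\overline V$.

*Step 1: concentration.* Let $h$ attain $V(R)$, and let $N:=\xi\sum_iI_i(h)^2$, so that $N\le C_0^2$. For $j\in R$, regard $h^{[j]}$ as an element of $\mathcal C(R)$. Then $h-h^{[j]}\in\mathcal C(R\setminus j)$ and $\partial_Uh^{[j]}=\partial_{U\cup j}h$.

Put $I_{ij}:=\sum_{U\ni i,j}\|\partial_Uh\|^2$. We have $I_i(h^{[j]})\le2I_{ij}\le2I_i(h)$ and $\sum_jI_{ij}\le rI_i(h)$. Along $y\mapsto h-yh^{[j]}$, the objective has derivative zero at $y=0$. Bounding its second derivative on $[0,1]$ gives
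$$0\le V(R\setminus j)-V(R)\le CI_j(h)+C\xi\sum_iI_i(h)I_{ij}.$$
The squares of these differences sum to at most $CN/\xi+CN^2\le CN$.

Evaluating the objective for $\xi/2$ at $h$ shows that $N\le2\{V(R;\xi)-V(R;\xi/2)\}$. By the Efron–Stein inequality,
$$\mathrm{Var}\,V(R_\rho;\xi)\le C\{\overline V(\xi)-\overline V(\xi/2)\}.\tag{4}$$

*Step 2: comparison.* We claim that for each integer $k\ge1$ there is $\Gamma\ge2$ such that
$$\overline V(\xi)\le\underline V(\Gamma\xi)+Ck^{-1/2}.\tag{5}$$
Take the rule attaining $\underline V(\Gamma\xi)$. Write it as $h_T=\big(\prod_{j\in T}z_j\big)x_T(z)$, where $x_T$ does not depend on $(z_j)_{j\in T}$.

Let $\mathcal F_\ell$ multiply the coefficient of $\chi_X$ by $(1-|X\cap J_\ell|/k)_+$. This operator is an $L^2$ contraction that fixes constants. If $y_j$ does not depend on $z_j$ for each $j\in J_\ell$, then
$$\mathbb E\Big\|\sum_{j\in J_\ell}z_j\mathcal F_\ell y_j-\mathcal F_\ell\sum_{j\in J_\ell}z_jy_j\Big\|^2\le\frac1k\sum_{j\in J_\ell}\mathbb E\|z_jy_j\|^2.\tag{6}$$
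Indeed, the coefficient of $\chi_X$ in the difference is
$$\frac{\sqrt{\rho_\ell(1-\rho_\ell)}}k\sum_{j\in X\cap J_\ell}y_{j,X\setminus j}$$
when $|X\cap J_\ell|\le k$, and is zero otherwise. The Cauchy–Schwarz inequality and Parseval's identity then give (6).

Now replace every $x_T$ by $\mathcal F_\ell x_T$. This produces another rule. Put $e_U^2:=\mathbb E\|\partial_Uh-1\{U=\emptyset\}f\|^2$. If $U$ meets $J_\ell$, then $e_U$ does not increase. If $U$ misses $J_\ell$, apply (6) with $z_jy_j=\partial_{U\cup j}h$. It shows that $e_U$ increases by at most
$$\Big(k^{-1}\sum_{j\in J_\ell}e_{U\cup j}^2\Big)^{1/2}.$$
By Minkowski's inequality, $\mathbb EQ^0$ grows by a factor of at most $\{1+(k\lambda_\ell)^{-1/2}\}^2$. Each $\mathbb EI_j$ grows by a factor of at most 4.

Doing this for every block produces a rule $h'$ of degree at most $rk$ in $z$. Let $\rho_*$ be the smallest inclusion probability in $\mathcal K$. By hypercontractivity,
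$$\mathbb E\,I_j(h')^2\le\Gamma\,\big(\mathbb EI_j(h)\big)^2,\qquad\Gamma:=16^r(9/\rho_*)^{rk}.$$
Also $\mathbb EQ^0(h')\le\mathbb EQ^0(h)+Ck^{-1/2}$. Using $h'$ to bound $\overline V(\xi)$ proves (5).

*Step 3: common weights.* Let $h^\kappa$ attain $\underline V_\kappa(\xi)$. Put $a_j^\kappa:=\mathbb EI_j(h^\kappa)$ and $N_\kappa:=\xi\sum_j(a_j^\kappa)^2$. Then
$$\sum_ja_j^\kappa\le C,\qquad N_\kappa\le2\{\underline V_\kappa(\xi)-\underline V_\kappa(\xi/2)\}.$$
The rule $h^\kappa$ also minimizes the convex quadratic $\mathbb EQ^0+2\xi\sum_ja_j^\kappa\,\mathbb EI_j$, because the two objectives have the same gradient at $h^\kappa$.

Let $\lambda_*$ be the smallest product of a nonempty set of coordinates of any $\lambda$ in $\mathcal K$. Define
$$w_j:=2\xi\lambda_*^{-1}\sum_{\kappa\in\mathcal K}a_j^\kappa.$$
Then $\sum_jw_j\le C\xi$, and for every $\kappa$,
$$2\xi\sum_ja_j^\kappa I_j\le Q^w-Q^0\le C\sum_jw_jI_j.$$
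The left inequality gives $\Phi^w(\kappa)\ge\mathbb EQ^0(h^\kappa)+2N_\kappa\ge\underline V_\kappa(\xi)$. Evaluate the right inequality at $h^\kappa$, and use $2\xi\sum_ja_j^\kappa a_j^{\kappa'}\le N_\kappa+N_{\kappa'}$. We obtain
$$0\le\Phi^w(\kappa)-\underline V_\kappa(\xi)\le C\sum_{\kappa'}\{\underline V_{\kappa'}(\xi)-\underline V_{\kappa'}(\xi/2)\}.\tag{7}$$

*Step 4: averaging.* Let $w^{(s)}$ be the weights for $\xi=\Gamma^s$. The increments in (4) and (7) have bounded sums over $s$, by telescoping. By (5),
$$0\le\overline V(\Gamma^s)-\underline V(\Gamma^s)\le\underline V(\Gamma^{s+1})-\underline V(\Gamma^s)+Ck^{-1/2},$$
and these increments telescope as well. The expectation in the lemma is therefore at most $C(n^{-1/2}+k^{-1/2})$. Choose $n$ and $k$ large, and set $C_1=C\Gamma^n$. ∎

The next lemma is the only place where the proof of Theorem 1 uses (A3) and (A4).

**Lemma 2.** *For every $\epsilon>0$ there are constants $r$, $C_2$ and $\eta_1>0$, depending only on $(\epsilon,p,B,d)$, with the following property. For $\eta\le\eta_1$ and $P_c\in\mathcal M(\eta)$, there is $h^*\in\mathcal C([K]\setminus S_0)$, depending on $S_0$ and the labels, such that*
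$$\mathbb E\|g-\partial_\emptyset h^*\|^2\le\epsilon,\qquad\mathbb E\sum_U\|\partial_Uh^*\|^2\le C_2,\qquad\mathbb E\max_jI_j(h^*)\le C_2\sqrt\eta.$$

**Proof.** *Step 1: truncation.* Let $N\ge1$. Clip $F$ to $[-N,N]$, and replace $b_j$ by $b_j1\{|b_j|^2\le\sqrt\eta\}$. By (A2) and (A4), these changes alter $g$ by at most $2B/N^2+8N^2\sqrt\eta$ in squared norm. We keep the same notation for the truncated functions.

Put $q=p/2$ and $y_j=1\{j\in S_0\}$, so that the $y_j$ are independent Bernoulli$(q)$ variables. Define
$$\hat u:=\frac1q\sum_jy_jb_j,\qquad v:=\sum_j|b_j|^2,\qquad\hat v:=\frac1q\sum_jy_j|b_j|^2,$$
$$\delta_\ell:=\sum_{j\text{ with label }\ell}(1-y_j/q)\,b_j,\qquad\delta:=\sum_\ell\delta_\ell.$$
Then $g=F(A,\hat u+\delta)$. Moreover, $E\,\mathbb E|\delta|^2\le B/q$ and $E\,\mathbb E\hat v\le B$.

*Step 2: Fourier approximation.* Extend $x\mapsto F(A,\hat u+x)$ periodically from $[-N^2,N^2]^d$ by reflection. The extension is 1-Lipschitz and bounded by $N$. Its Fejér means are bounded by $N$, and converge uniformly at a rate depending only on $N$ and $d$.

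By Markov's inequality for $|\delta|^2$ and $\hat v$, there are a finite set $\Omega\subset\mathbb R^d$, depending only on $(N,d)$, and coefficients $|c_\omega(A,\hat u)|\le N$ such that
$$\mathbb E\Big\|g-\iota\sum_{\omega\in\Omega}c_\omega e^{\mathrm i\omega\cdot\delta}\Big\|^2\le\frac{C(p,B)}N,\qquad\iota:=1\{\hat v\le N^3\}.$$
Fix $N$ large in terms of $\epsilon$. From now on, constants may depend on $N$ and $\Omega$, but not on $r$ or $\eta$.

*Step 3: products across blocks.* Fix $\omega\in\Omega$ and a value of $(A,W)$. Put $x_\ell=\omega\cdot\delta_\ell$ and $Z=\prod_\ell(1+x_\ell^2)$. Define
$$\sigma^2:=(1/q-1)\sum_j(\omega\cdot b_j)^2,\qquad\hat\sigma^2:=\frac{1/q-1}q\sum_jy_j(\omega\cdot b_j)^2,\qquad H_\omega:=\iota\,e^{-\hat\sigma^2/2}\prod_\ell(1+\mathrm ix_\ell).$$
We claim that, for small $\eta$ and uniformly in $(A,W)$,
$$\mathbb E|\iota e^{\mathrm i\omega\cdot\delta}-H_\omega|^2\le C(r^{-1/2}+\eta^{1/4}),\qquad\mathbb E\big[\iota Ze^{|\omega|^2v}\big]\le C.\tag{8}$$
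Given the labels, the $x_\ell$ are independent and centered. Their variances $\sigma_\ell^2$ sum to $\sigma^2$, and their fourth moments are at most $C\sigma_\ell^4$. Hence, given the labels, $\mathbb EZ\le e^{\sigma^2}$ and $\mathbb EZ^2\le e^{C\sigma^2}$.

Suppose first that $v>2N^3$. The multiplicative Chernoff bound gives $\mathbb E\iota\le\exp\{-qv/(8\sqrt\eta)\}$. By the Cauchy–Schwarz inequality, both expectations in (8) are at most
$$4\exp\{Cv-qv/(16\sqrt\eta)\}.$$
This is at most $\eta^{1/4}$ for small $\eta$.

Suppose now that $v\le2N^3$, so that $\sigma^2\le C$ and the second bound in (8) holds. For real $x$,
$$|e^{-\mathrm ix}(1+\mathrm ix)-1-x^2/2|\le|x|^3/3.$$
Given the labels, therefore, $\mathbb E[e^{-\mathrm ix_\ell}(1+\mathrm ix_\ell)]=e^{\sigma_\ell^2/2}\{1+O(\sigma_\ell^3)\}$. Expanding the square and using independence gives
$$\mathbb E\Big[\Big|e^{\mathrm i\omega\cdot\delta}-e^{-\sigma^2/2}\prod_\ell(1+\mathrm ix_\ell)\Big|^2\,\Big|\,\text{labels}\Big]\le C\sum_\ell\sigma_\ell^3\le C\Big(\sum_\ell\sigma_\ell^4\Big)^{1/2}.$$
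Two distinct indices share a label with probability $1/r$, so $\mathbb E\sum_\ell\sigma_\ell^4\le C(1/r+\sqrt\eta)$.

It remains to replace $\sigma^2$ by $\hat\sigma^2$. We have $|e^{-\hat\sigma^2/2}-e^{-\sigma^2/2}|^2\le|\hat\sigma^2-\sigma^2|$. The mean squared cost of the replacement is thus at most
$$\mathbb E\big[|\hat\sigma^2-\sigma^2|Z\big]\le\big(\mathrm{Var}\,\hat\sigma^2\;\mathbb EZ^2\big)^{1/2}\le C\eta^{1/4}.$$
This proves (8).

*Step 4: expansion.* Each $x_\ell$ equals $\sum_{j\in J_\ell}\omega\cdot b_j$ plus a function of $(A,W_{S_0})$. The quantities $\iota$, $\hat\sigma^2$ and $c_\omega$ are also functions of $(A,W_{S_0})$. Expanding the product therefore writes $H_\omega=\partial_\emptyset h^\omega$ for a complex-valued family $h^\omega$ of the required form, with
$$\partial_Uh^\omega=\iota\,e^{-\hat\sigma^2/2}\prod_{j\in U}(\mathrm i\,\omega\cdot b_j)\prod_{\ell:\,U\cap J_\ell=\emptyset}(1+\mathrm ix_\ell),\qquad U\in\mathcal T.$$
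It follows that, pointwise,
$$\sum_U|\partial_Uh^\omega|^2\le\iota Ze^{|\omega|^2v},\qquad\sum_{U\ni j}|\partial_Uh^\omega|^2\le|\omega|^2\sqrt\eta\;\iota Ze^{|\omega|^2v}.$$
Take $h^*=\mathrm{Re}\sum_\omega c_\omega h^\omega$. The three conclusions follow from (8) on choosing $r$ large and then $\eta_1$ small. ∎

**Proof of Theorem 1.** Let $\epsilon\in(0,1)$. We choose the constants in the following order.

1. Take $r$, $C_2$ and $\eta_1$ from Lemma 2, and put $\lambda_0=\min(1,\epsilon/C_2)$.
2. Take the list $(c_m,\rho_m,\lambda_m)$ from Proposition 3. Applying that proposition in any model with a nonzero $f\perp L^2(A,W)$ shows that $|1-\sum_mc_m|\le\epsilon$.
3. Apply Lemma 1 to the triples $(\alpha\pm Y,\rho_m,\lambda_m)$, with tolerance $\epsilon/\sum_m|c_m|$. This gives $n$, $\Gamma$ and $C_1$.
4. Choose $\eta_0\le\eta_1$ so that $C_1C_2\sqrt{\eta_0}\le\epsilon$.

By (A2), $\|\alpha\pm Y\|$ is bounded in terms of $B$. None of these choices therefore depends on $K$ or $P_c$.

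Condition on $S_0$ and the labels, and let $w^{(s)}$ be the weights from Lemma 1. The map
$$f\mapsto\frac1n\sum_s\Phi^{w^{(s)}}(f,\mathbf 1,\lambda_0\mathbf 1)$$
is a quadratic form $\langle f,Mf\rangle$ with values in $[0,\|f\|^2]$. It equals $\|f\|^2$ when $f\perp L^2(A,W)$. Hence $M$ is a residual operator.

For $f=\alpha\pm Y$, Lemma 1, Jensen's inequality and Proposition 3 give
$$\mathbb E\Big|\frac1n\sum_{s,m}c_m\,\beta(f,\rho_m,\lambda_m,\Gamma^s)-\langle f,(I-M)f\rangle\Big|\le\epsilon+2\epsilon\|f\|^2.$$
By polarization, $\mathbb E|\hat\theta-\theta_M|\le C(B)\epsilon$.

To bound $\langle g,Mg\rangle$, evaluate each objective at the family $h^*$ of Lemma 2. Since $\lambda_0\le1$,
$$\langle g,Mg\rangle\le\|g-\partial_\emptyset h^*\|^2+\lambda_0\sum_U\|\partial_Uh^*\|^2+C_1\max_jI_j(h^*).$$
The expectation of the right side over $S_0$ and the labels is at most $3\epsilon$. Proposition 1 now yields
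$$\mathbb E|\hat\theta-\theta_c|\le C(B)\epsilon+\sqrt{3B\epsilon}.$$
Choosing $\epsilon$ small in terms of $\varepsilon$ completes the proof. ∎

**Proof of Theorem 2.** *Upper bound.* Let $\mathsf S:\bigoplus_j\mathcal H_j\to L^2(P_c)$ be the summation map, and let $\Lambda=\mathsf S\mathsf S^*=\sum_j\Pi_j$. By (B2) and the Schur test, both $\Lambda$ and the matrix $(r_{ij})$ have norm at most $L$.

Define a polynomial $\varphi(x)=\sum_{n<m}\varphi_n(x/L)^n$ by
$$\varphi(L\sin^2\vartheta)=\frac{\sin^2(m\vartheta)}{m^2\sin^2\vartheta}.$$
Then $\varphi(0)=1$, and on $[0,L]$ we have $0\le\varphi\le1$ and $x\varphi(x)\le L/m^2$. In terms of the Chebyshev polynomial $\mathsf T_m$,
$$\varphi(x)=\frac{1-\mathsf T_m(1-2x/L)}{2m^2x/L}.$$
The coefficients alternate in sign, so $\sum_n|\varphi_n|\le\mathsf T_m(3)\le6^m$.

Let $\Pi_0=E[\,\cdot\mid A]$. Then $M:=\varphi(\Lambda)-\Pi_0$ is a residual operator. With $b=(b_j)$,
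$$\langle g,Mg\rangle=\langle b,\mathsf S^*\mathsf S\,\varphi(\mathsf S^*\mathsf S)\,b\rangle\le BL/m^2.\tag{9}$$
Proposition 1 gives $|\theta_c-\theta_M|\le B\sqrt L/m$. Next,
$$\theta_M=\langle\alpha,\Pi_0Y\rangle-\sum_{n=1}^{m-1}\frac{\varphi_n}{L^n}\sum_{j_1,\dots,j_n}\langle\alpha,\Pi_{j_1}\cdots\Pi_{j_n}Y\rangle.$$
By (1), a term is computable whenever its indices lie in $S$. Keep these terms, and divide each by $p^k$, where $k$ is its number of distinct indices. This gives an unbiased estimator of $\theta_M$.

To bound the variance, put $a_j=\|\Pi_j\alpha\|$. Then $\sum_ja_j^2\le LB$. By (B1) and (B2), $\|\Pi_jY\|\le L\sqrt\eta$. A term of order $n$ has absolute value at most
$$a_{j_1}r_{j_1j_2}\cdots r_{j_{n-1}j_n}L\sqrt\eta.$$
Let $t_j$ be the sum of these bounds over the sequences containing $j$. Splitting according to the position of $j$ gives $(\sum_jt_j^2)^{1/2}\le nL^n\sqrt{LB\eta}$.

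The inverse probability weights of two sequences have covariance zero when the sequences are disjoint, and covariance in $[0,p^{-n}]$ otherwise. The estimated inner sum of order $n$ thus has variance at most $p^{-n}\sum_jt_j^2$. The total risk is at most
$$B\sqrt L/m+m(6/\sqrt p)^m\sqrt{LB\eta}.$$
Taking $m=\lceil c\log(1/\eta)\rceil$ with $c$ small proves the upper bound.

Under (B3), the spectrum of $\mathsf S^*\mathsf S$ lies in $[\nu,L]$. Use $\varphi(x)=(1-x/L)^{m-1}$ instead. The bound in (9) becomes $BL(1-\nu/L)^{m-1}$, and the same choice of $m$ gives a power of $\eta$.

*Lower bound.* Put $N=\lceil2/\eta^2\rceil$ and $m=\lceil\log(2N)/\log(1/p)\rceil$. Let $A\sim\mathrm{Bernoulli}(1/2)$. Given $A$, draw independent variables
$$\zeta_{ij}\sim\mathcal N\big((2A-1)(Nm)^{-1/2}1\{j<m\},\,1\big),\qquad1\le i\le N,\quad0\le j\le2m-1.$$
For signs $s_0$ and $s_{ij}$, define
$$W_{ij}=s_{ij}(\zeta_{ij}-\zeta_{i,j-1})\quad(j\ge1),\qquad Y=s_0(4Nm)^{-1/2}\sum_i\zeta_{i,2m-1}.$$
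Complete this to a causal model satisfying (A1) by drawing each $Y(a)$ from the conditional law of $Y$ given $(A=a,W)$.

Let $\bar\zeta_i$ be the average of $\zeta_{ij}$ over $j$. It is independent of $W$ given $A$, and its means in the two arms differ by $(Nm)^{-1/2}$. Also,
$$\zeta_{i,2m-1}=\bar\zeta_i+\sum_{j\ge1}\frac j{2m}s_{ij}W_{ij}.$$
Thus $g$ is linear, with constant effect $\theta_c=s_0/(2m)$.

We check that this distribution lies in $\mathcal M_L(\eta)$. There are fewer than $2Nm$ centered components of $g$, each Gaussian with variance at most $1/(2Nm)$. Their variances sum to at most 1, and their fourth moments sum to at most $\eta^2$. This gives (B1). Given $A$, each covariate is independent of all but its two neighbours, so (B2) holds. The conditional laws of $W$ in the two arms are Gaussian with squared Mahalanobis distance 2. Hence $E\alpha^2=3+e^2<11$, and clearly $EY^4\le1$.

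With probability at least $1-Np^m\ge1/2$, every $i$ has an unrecorded index $j_i\in\{m,\dots,2m-1\}$. On this event, reverse the sign of $\zeta_{ij}$ for all $j\ge j_i$. These variables have mean zero, so the law of $(A,\zeta)$ is unchanged. The reversal changes the sign of $Y$ and of $W_{ij}$ for $j>j_i$, and leaves the other recorded covariates unchanged.

This pairs the sign configurations so that the members of a pair have the same $P$ and opposite values of $\theta_c$. Averaging over uniformly distributed signs, every estimator has risk at least $1/(4m)$. Since $m$ is of order $\log(1/\eta)$, the lower bound follows. ∎

**Proof of Proposition 4.** We use the secret sharing scheme of Shamir (1979). Let $k=\lfloor(1+p)K/2\rfloor$ and $U\sim\mathrm{Bernoulli}(1/2)$. Over a prime field with more than $K$ elements, draw a polynomial of degree at most $k$ with constant term $U$ and independent uniform remaining coefficients. Let $W_j$ be its value at $j$. Any $k$ of the covariates are jointly independent of $U$, while all $K$ determine it.

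In the first model, $A$ and $Y$ are independent given $W$, each with success probability $1/4+U/2$. Then $\theta_c=0$. Distinct points in the support of $W$ differ in at least $K-k\ge(1-p)K/2$ coordinates. Hence $g$ is $1/\{(1-p)K\}$-Lipschitz in Hamming distance on the support, and it extends to the whole product space with the same constant.

In the second model, $(A,Y)$ has the same marginal law as in the first, but is independent of $W$. Then $\theta_c=\mathrm{Cov}(A,Y)/\mathrm{Var}(A)=1/4$.

Both models belong to $\mathcal N_K$, and they give the same $P$ whenever $|S|\le k$. Therefore $\mathcal R(\mathcal N_K)\ge\mathbb P(|S|\le k)/8$, which tends to $1/8$. ∎
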